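\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\AAb}{\mathbb{A}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\bo}{\mathfrak{b}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spa}{\mathfrak{sp}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Sr}{{\rm S}}
\newcommand{\gr}{{\rm gr}\,}
\newcommand{\ch}{{\rm ch}\,}
\newcommand{\ad}{{\rm ad}\,}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Pf}{{\rm Pf}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\res}{{\rm res}}
\newcommand{\Spec}{{\rm Spec}\,}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
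\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{mthma}{Theorem A}
\newtheorem*{mthmb}{Theorem B}
\newtheorem*{mthmc}{Theorem C}

\begin{document}

\title{\Large\bf Associated varieties and defining relations of\\
principal subspaces at admissible levels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the associated variety of the principal subspace of the simple affine
vertex algebra for every simple Lie algebra and every admissible level. It is the closure
of the projection of a nilpotent orbit to the dual of the nilradical of a Borel subalgebra,
as conjectured by Li and Milas. In types $B$ and $G_2$ we also find the defining relations
at all nonintegrable admissible levels, prove that the principal subspace is classically free,
and compute its character. For $G_2$ at level $-4/3$ this settles a second conjecture of
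the same authors. The relations are powers of invariants of the nilradical, and the
exponents are obtained from quantum Hamiltonian reduction.
\end{abstract}

\section{Introduction}
\label{sec:int}

Let $\g=\n_-\oplus\h\oplus\n$ be a simple Lie algebra over $\CC$, and let $L_k$ be the simple
quotient of the universal affine vertex algebra $V^k(\g)$. The {\em principal subspace}
$W_k\subset L_k$ is the vertex subalgebra generated by $\n$. For positive integers $k$
it was introduced by Feigin and Stoyanovsky~\cite{sf}. In the case $\g=\sll_2$ it is
generated by one commutative current $E(z)$ with the single relation $E(z)^{k+1}=0$, and
this leads to the Andrews--Gordon identities; see also~\cite{clm}. The principal subspaces at
the other admissible levels were recently investigated by Li and Milas~\cite{lm}. The purpose
of this paper is to prove two of their conjectures. We begin by recalling their results.

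\subsection{Principal subspaces at admissible levels}
\label{subsec:ps}

The invariant form on $\g$ is normalized by $(\theta|\theta)=2$, where $\theta$ is the highest root.
We set $\bo=\h\oplus\n$ and write $N\subset B$ for the groups corresponding to $\n\subset\bo$.
Let $V(\n)={\rm U}(t^{-1}\n[t^{-1}])\vac\subset V^k(\g)$, so that $W_k$ is the image of $V(\n)$ in $L_k$.

Any vertex algebra $V$ has a decreasing filtration $\Fc^pV$, introduced by Li~\cite{l}.
For the algebras above, $\Fc^pV$ is spanned by the monomials
$y^1_{-n_1-1}\dots y^s_{-n_s-1}\vac$ in the generating currents with $n_i\geqslant0$ and
$\sum n_i\geqslant p$. The {\em Li degree} of a nonzero vector is the largest $p$ such that it lies in
$\Fc^pV$, and its {\em symbol} is its image in $\Fc^pV/\Fc^{p+1}V$.
The quotient $R_V=V/\Fc^1V$ is Zhu's $C_2$-algebra, and the {\em associated variety} $X_V$ is
the reduced spectrum of $R_V$. We denote by $J(R)$ the arc algebra of a commutative algebra $R$,
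by $\partial$ its derivation, and by $JX$ the arc space of a scheme $X$.
There is a canonical surjection $J(R_V)\to\gr V$, and $V$ is {\em classically free} if it is an isomorphism.

If $k$ is admissible, then $X_{L_k}$ is the closure of a nilpotent orbit $\OO_k\subset\g^*$, by a theorem of
Arakawa~\cite{a}. Let $\pi:\g^*\to\n^*$ be the restriction map and put
\[
Y_k=\overline{\pi(\OO_k)}.
\]
The homomorphism $R_{W_k}\to R_{L_k}$ shows that $Y_k\subset X_{W_k}$.
Since it need not be injective, the opposite inclusion is not automatic.

\begin{conj}[\cite{lm}]\label{conj:av}
For every admissible level $k$ we have $X_{W_k}=Y_k$.
\end{conj}

For $k\in\ZZ_{\geqslant0}$ both sides are $\{0\}$, because $W_k$ is generated by nilpotent root currents.
It is proved in \cite{lm} that at a nonintegrable admissible level we have $W_k=V(\n)$ and $Y_k=\n^*$,
except in the following cases, where $j\in\ZZ_{\geqslant0}$ and $m=\lfloor\ell/2\rfloor$:
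\begin{equation}\label{table}
\begin{array}{c|c|c}
\g&k&\OO_k\\ \hline
B_\ell,\ \ell\geqslant2&-\ell+\tfrac32+j&\text{Jordan type }(2^{2m},1^{2\ell+1-4m})\\[2pt]
C_n,\ n\geqslant3&-\tfrac12+j&\text{minimal}\\[2pt]
F_4&-\tfrac52+j&\text{minimal}\\[2pt]
G_2&-\tfrac53+j,\ \ -\tfrac43+j&\text{minimal}
\end{array}
\end{equation}
Among these cases, Li and Milas determined the $C_2$-algebra and the character of $W_k$ for
$B_2$ at all levels, for $G_2$ at level $-5/3$, and for $C_3$ at level $-1/2$.
They proved classical freeness in the first two instances and disproved it for $C_n$, $n\geqslant4$, at level $-1/2$.

For $G_2$ let $\alpha$ and $\beta$ be the short and the long simple root. With the root
vectors $E_\gamma$ normalized as in \cite{lm}, consider the $N$-invariant quadric
\begin{equation}\label{gtwo}
F=\tfrac13E_{2\alpha+\beta}^2-E_{3\alpha+\beta}E_{\alpha+\beta}+E_\theta E_\alpha\in\Sr(\n).
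\end{equation}
The corresponding vector is singular at level $-5/3$ by \cite{al}, and its square vanishes
at level $-4/3$ by \cite{lm}.

\begin{conj}[{\cite[Conjecture~6.5]{lm}}]\label{conj:gtwo}
For $\g=G_2$ the vertex algebra $W_{-4/3}$ is classically free, with $C_2$-algebra $\Sr(\n)/(F^2)$.
\end{conj}

\subsection{Main results}

\begin{mthma}
Conjecture~\ref{conj:av} holds for all simple Lie algebras.
\end{mthma}

In types $B$ and $G_2$ we describe the vertex algebra itself. Write $\so_{2\ell+1}=\Lambda^2\CC^{2\ell+1}$,
using a basis $u_a$, $-\ell\leqslant a\leqslant\ell$, with $(u_a,u_b)=\delta_{a,-b}$.
The element $X_{ab}=u_a\wedge u_b$ has weight $\ve_a+\ve_b$, where $\ve_{-a}=-\ve_a$.
The algebra $\n$ is spanned by the $X_{is}$ and $X_{i,-s}$ with $1\leqslant i<s\leqslant\ell$ and by the
$X_{i0}$ with $1\leqslant i\leqslant\ell$.
For odd $r\leqslant\ell$ put $I_r=\{0,\pm(r+1),\dots,\pm\ell\}$, and for $a\in I_r$ set
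\[
\psi^{(r)}_a=\Pf\,[X_{bc}]_{b,c=1,\dots,r,a}\in\Sr(\n).
\]
Let $\rho=\lceil\ell/2\rceil$. At the level $k=-\ell+\frac32+j$ we define polynomials $F_1,\dots,F_\rho$
of degrees $d_i$, and exponents $e_i$, by
\begin{alignat*}{4}
F_i&=\sum_{a\in I_{2i-1}}\psi^{(2i-1)}_a\,\psi^{(2i-1)}_{-a},\quad&d_i&=2i,\quad&e_i&=j+1\quad&&(1\leqslant i\leqslant m),\\
F_{m+1}&=\psi^{(\ell)}_0,&d_{m+1}&=m+1,\quad&e_{m+1}&=2j+2\quad&&(\ell\text{ odd}).
\end{alignat*}
For $G_2$ we take $\rho=m=1$, $F_1=F$, $d_1=2$ and $e_1=3k+6$.
The $F_i$ have natural lifts to the center of $V(\n)$, described in Lemma~\ref{lem:prim}.

\begin{mthmb}
Let $\g$ be of type $B_\ell$ or $G_2$ and let $k$ be as in \eqref{table}.
The kernel of $V(\n)\to W_k$ is generated by $F_1^{e_1},\dots,F_\rho^{e_\rho}$. The vertex algebra $W_k$ is
classically free, and
\[
R_{W_k}=\Sr(\n)/(F_1^{e_1},\dots,F_\rho^{e_\rho}).
\]
In particular, Conjecture~\ref{conj:gtwo} holds.
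\end{mthmb}

Together with the results of \cite{lm}, this shows that $W_k$ is classically free at every nonintegrable
admissible level in types $A$, $B$, $D$, $E$ and $G_2$. To give the characters, put
$(q)_n=\prod_{i=1}^n(1-q^i)$ and
\[
G_{e,d}(q)=\sum_{N_1\geqslant\dots\geqslant N_{e-1}\geqslant0}
\frac{q^{\,N_1^2+\dots+N_{e-1}^2+(d-1)(N_1+\dots+N_{e-1})}}
{(q)_{N_1-N_2}\dots(q)_{N_{e-2}-N_{e-1}}\,(q)_{N_{e-1}}},
\]
so that $G_{1,d}(q)=1$.

\begin{mthmc}
Under the assumptions of Theorem~B,
\[
\ch W_k=\frac{1}{(q)_\infty^{\dim\n-\rho}}\ \prod_{i=1}^{\rho}\frac{G_{e_i,d_i}(q)}{(q)_{d_i-1}}.
\]
For $\g=G_2$ this equals
\[
\frac{1}{(1-q)\,(q)_\infty^5}\ \prod_{\substack{n\geqslant1\\ n\not\equiv0,\pm1\ ({\rm mod}\ 6k+13)}}\frac{1}{1-q^n}.
\]
\end{mthmc}

The proof of Theorem~B has two parts. In Section~\ref{sec:inv} we show that the derivatives of the $F_i$ form a regular
sequence, so that $V(\n)$ is free over the differential algebra generated by the $F_i$.
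In Section~\ref{sec:red} we show that $\bo[t]$-semi-invariants are detected on a transversal slice. Under the
corresponding quantum reduction the $F_i$ become root currents of integrable modules over affine $\sll_2$,
to which the theorem of Feigin and Stoyanovsky applies.
Types $C$ and $F_4$ are treated in Section~\ref{sec:av}. There we determine only the reduced variety;
the conjectures of \cite{lm} on classical freeness for $C_3$ and $F_4$ are not addressed.

\section{Invariants of the nilradical}
\label{sec:inv}

In this section and the next, $\g$ is of type $B_\ell$ or $G_2$. We introduce the further elements
\[
P_i=\psi^{(2i-1)}_{2i}\quad(1\leqslant i\leqslant m)\quad\text{for }B_\ell,\qquad\qquad P_1=E_\theta\quad\text{for }G_2,
\]
and set $P=P_1\dots P_m$. Polynomials of this kind go back to the cascade construction
of Joseph and Kostant; see~\cite{k}. We will verify the properties which we need directly.

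Call an $\h$-weight vector {\em primitive} if it is annihilated by $\n[t]\oplus t\h[t]$.
Let $a\in V(\n)$ be primitive and let $b$ be a primitive vector in a quotient of $V^k(\g)$ or $V(\n)$.
Then $a_{(n)}b=0$ for $n\geqslant0$, and the commutator formula shows that $a_{(-1)}b$ is primitive.
In particular, the primitive vectors of $V(\n)$ are central in $V(\n)$.
We write their $(-1)$-st products as ordinary products.

\begin{lem}\label{lem:prim}
Each monomial occurring in $\psi^{(r)}_a$ or in \eqref{gtwo} consists of commuting elements of $\n$.
Regard these polynomials as vectors of $V(\n)$ by replacing each factor $y$ with $y_{-1}$, and form the
products in the definition of $F_i$ in $V(\n)$. Then all $P_i$ and $F_i$ are primitive.
\end{lem}

\begin{proof}
For $G_2$ the weight of $F$ is twice the highest short root. Neither this weight nor its sum with a positive root
is a root. Hence the factors of each monomial commute, and $F$ is annihilated by $t\bo[t]$.
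It is $\n$-invariant as well. The claim for $E_\theta$ is clear.

For $B_\ell$ fix $r$, and let $\p\supset\bo$ be the parabolic subalgebra whose nilradical $\uu$ is spanned by the
$X_{is}$ and $X_{ia}$ with $1\leqslant i,s\leqslant r$ and $a\in I_r$. The $X_{is}$ span an ideal of $\p$
which is central in $\uu$. Each monomial of $\psi_a=\psi_a^{(r)}$ has exactly one factor outside this ideal.
So its factors commute, and $[[y,X],X']=0$ for $y\in\p$ and any two of its factors $X,X'$.
Since $(\p|\uu)=0$, it follows that $t\p[t]$ annihilates $\psi_a$.

The element $X_{i,-a}$ takes $\psi_a$ to a Pfaffian with a repeated index, which is zero. The other
basis elements of $\uu$ commute with all factors. Thus the $\psi_a$ are central in $V(\uu)$.
They are $\sll_r$-invariant and span the vector representation of the orthogonal factor of the Levi subalgebra.
Therefore $\psi_{r+1}$ (for $r<\ell$), $\psi_0$ (for $r=\ell$) and $\sum_a\psi_a\psi_{-a}$ are annihilated by $\n$.
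For $y\in\p$ and $n\geqslant1$ we have $[y_n,(\psi_a)_{(-1)}]=(y\,\psi_a)_{(n-1)}$, and this operator
annihilates $\psi_{-a}$. So $t\bo[t]$ annihilates the last sum too.
\end{proof}

A subscript $P$ will denote the open subset where $P\ne0$, or the corresponding localization.
On arc spaces this refers to the value of $P$ at the origin of the arc.

\begin{lem}\label{lem:slice}
The map $(P_1,\dots,P_m,F_1,\dots,F_\rho):\n^*_P\to(\CC^\times)^m\times\AAb^\rho$ has a section $\Sigma$.
There is a morphism $g:\AAb^M\to N$, for some $M$, such that $(y,\sigma)\mapsto g(y)\,\sigma$ is an isomorphism
$\AAb^M\times\Sigma\to\n^*_P$.
\end{lem}

\begin{proof}
Let $\mathfrak k$ be the span of the root vectors $E_\gamma$ with $(\gamma|\theta)=1$. The bracket
$\mathfrak k\times\mathfrak k\to\CC E_\theta$ is nondegenerate. Hence any point of $\n^*$ with $E_\theta\ne0$
is uniquely and regularly written as $\exp(y)\,\lambda$ with $y\in\mathfrak k$ and $\lambda|_{\mathfrak k}=0$.
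The remaining coordinates of $\lambda$ are $E_\theta$ and the positive root vectors orthogonal to $\theta$.

For $G_2$ these are $E_\theta$ and $E_\alpha$, and $F=E_\theta E_\alpha$ on such $\lambda$. This proves the claim.
For $B_\ell$ they are $X_{12}$, $X_{1,-2}$ and the coordinates of the nilradical of $B_{\ell-2}$.
Denoting the polynomials for $B_{\ell-2}$ by primes, on such $\lambda$ we have
\begin{equation}\label{rec}
P_1=X_{12},\qquad F_1=2X_{12}X_{1,-2},\qquad P_i=X_{12}P'_{i-1},\qquad F_i=X_{12}^2F'_{i-1}
\end{equation}
for $i\geqslant2$, with $X_{12}$ in place of $X_{12}^2$ for $F_{m+1}$. The claim follows by induction,
starting with the trivial cases $\ell=0$ and $\ell=1$; in the latter $P=1$ and $F_1=X_{10}$.
\end{proof}

The next proposition controls the locus $P=0$.

\begin{prop}\label{prop:reg}
The elements $\partial^sF_i$ with $s\geqslant0$ and $1\leqslant i\leqslant\rho$ form a regular sequence in $J(\Sr(\n))$,
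and $P$ is not a zero divisor modulo the ideal which they generate.
\end{prop}

\begin{proof}
Fix $K\geqslant1$ and work in the affine space of jets of $\n^*$ modulo $z^K$. By Lemma~\ref{lem:slice}, the
equations $F_i(z)\equiv0$ have codimension $\rho K$ on the set $P(0)\ne0$. We will show that
\begin{equation}\label{codim}
{\rm codim}\,\{F_1(z)\equiv\dots\equiv F_\rho(z)\equiv0,\ \ P(0)=0\}>\rho K.
\end{equation}
Then these equations define a complete intersection with no component in $\{P(0)=0\}$. Since a complete intersection is
unmixed, the proposition follows by letting $K$ tend to infinity.

By \eqref{rec} and induction on $\ell$, it suffices to prove \eqref{codim} with $P$ replaced by $E_\theta$.
We assign weights to the root vectors and replace each $F_i$ by its initial form, giving all Taylor coefficients of a
variable the same weight. This cannot increase the codimension. We claim that the weights can be chosen with the following effect:
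\begin{itemize}
\item $F_1$ becomes, up to rescaling of variables, $E_\theta\,y+w^2$ for two further variables $y$ and $w$;
\item $F_2,\dots,F_\rho$ become squarefree monomials;
\item no variable occurs in two of these $\rho$ polynomials.
\end{itemize}
For $G_2$ this is clear from \eqref{gtwo}. For $B_\ell$ we use four groups of weights, each dominating the following ones.

First give dominant weights to $X_{2,-4}\gg X_{3,-6}\gg\dots\gg X_{m,-2m}$. For $2\leqslant i\leqslant m$ the
polynomial $F_i$ is of degree at most one in these variables jointly, and $X_{s,-2s}$ occurs in it only if $s\geqslant i$.
So $F_i$ becomes a nonzero multiple of $X_{i,-2i}\,Q_i\,P_i$, where $Q_i$ is the Pfaffian on the indices
$\{1,\dots,2i-1\}\setminus\{i\}$.
Second, if $\ell$ is odd, give a positive weight to $X_{m+1,0}$. Then $F_{m+1}$ becomes $\pm X_{m+1,0}\,Q_{m+1}$.
Third, give weights $2$ and $1$ to $X_{1,-2}$ and $X_{10}$. Then $F_1$, which was not affected by the first two steps,
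becomes $2X_{12}X_{1,-2}+X_{10}^2$.
Finally, give weight $(b-a)^2$ to $X_{ab}$ for $1\leqslant a<b\leqslant\ell$, and weight $-1$ to $X_{1,-2}$.
This leaves the last polynomial unchanged, and it selects the nested matching in each Pfaffian. Thus $Q_i$ and $P_i$ become the
products of the $X_{ab}$, $1\leqslant a<b$, with $a+b=2i$ and $a+b=2i+1$, respectively. As $i\geqslant2$,
these monomials are pairwise coprime and do not involve $X_{12}$. The claim is proved.

The vanishing of a squarefree monomial modulo $z^K$ has codimension $K$. It remains to consider the equation
$E_\theta(z)\,y(z)+w(z)^2\equiv0$ with $E_\theta(0)=0$. Let $s\in\{1,\dots,K\}$ be the order of $E_\theta(z)$, where
$s=K$ means that it is zero. Fixing $s$ imposes $s$ conditions. The equation then imposes $\lceil s/2\rceil$ conditions on $w$ and
$K-s$ conditions on $y$. The total exceeds $K$, which proves \eqref{codim}.
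\end{proof}

Introduce the algebras
\[
\widetilde W=V(\n)/(F_1^{e_1},\dots,F_\rho^{e_\rho}),\qquad A=J\big(\Sr(\n)/(F_1^{e_1},\dots,F_\rho^{e_\rho})\big),
\qquad D=\bigotimes_{i=1}^\rho J\big(\CC[F_i]/(F_i^{e_i})\big),
\]
where the first quotient is taken by a vertex algebra ideal. Since the $F_i^{e_i}$ are primitive, $\bo[t]$ acts on $\widetilde W$ and on $A$.

\begin{lem}\label{lem:wt}
We have $\gr\widetilde W=A$, and $P$ is not a zero divisor in $A$. The character of $\widetilde W$ is given by the first formula of
Theorem~C. Moreover,
\begin{equation}\label{invloc}
(A_P)^{\n[t]}=J\big(\CC[P_1^{\pm1},\dots,P_m^{\pm1}]\big)\otimes D.
\end{equation}
\end{lem}

\begin{proof}
Let $Z=\CC[\partial^sF_i]$. By Proposition~\ref{prop:reg}, the algebra $\gr V(\n)=J(\Sr(\n))$ is a free $Z$-module with a basis
homogeneous for the conformal weight and the Li degree. Lifting this basis, we find that $V(\n)$ is a free filtered module
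over its central subalgebra $Z$. Therefore the associated graded of $\widetilde W=V(\n)\otimes_ZD$ is $J(\Sr(\n))\otimes_ZD=A$.

The algebra $A$ has a separated decreasing filtration whose quotients are direct sums of copies of $J(\Sr(\n))/(\partial^sF_i)$.
So $P$ is not a zero divisor in $A$. The character of $A$ is $(q)_\infty^{-\dim\n}\,\ch D/\ch Z$. Here
$\ch Z=\prod_i(q)_{d_i-1}/(q)_\infty$, and $\ch D=\prod_iG_{e_i,d_i}(q)$ by \cite{sf}, \cite{clm}.

Finally, pass to arcs in Lemma~\ref{lem:slice}. An invariant of $A_P$ is determined by its restriction to $J\Sigma$, and all
differential polynomials in the $P_i^{\pm1}$ and $F_i$ are invariant. This gives \eqref{invloc}.
\end{proof}

\section{Quantum reduction and defining relations}
\label{sec:red}

Choose an $\sll_2$-triple $(e,2x,f)$ as follows. For $G_2$ take $x=\theta/2$. For $B_\ell$ take $x=(\ve_1+\dots+\ve_{2m})/2$.
The eigenspaces $\g_i$ of $\ad x$ vanish for $|i|>1$, and $\g_1$ is spanned by $E_\theta$ or by the $X_{ab}$ with
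$1\leqslant a<b\leqslant2m$, respectively. We choose $f\in\g_{-1}$ so that $\chi=(f|\cdot)$ takes the value $1$ on $E_\theta$, respectively on
$X_{12},X_{34},\dots,X_{2m-1,2m}$, and vanishes on the other root vectors. Then $\chi\in\OO_k$ and $P_i(\chi)=1$ for all $i$.

Let $\Sc=f+\g^e\subset\g\cong\g^*$ be the Slodowy slice and let $\g^\natural=\g^e\cap\g_0$. We will also grade $V^k(\g)$ by the
conformal weight minus the eigenvalue of $x$, and call this the {\em height}. The generator $y_{-n-1}$ with $y\in\g_i$ has height
$1-i+n\geqslant n$. Hence
\begin{equation}\label{height}
\text{the Li degree of a nonzero homogeneous vector is at most its height.}
\end{equation}
This holds in all quotients of $V^k(\g)$ and $V(\n)$ considered here. Each $P_i$ has height $0$ and each $F_i$ has height $1$.

For $V=V^k(\g)$ or $L_k$, let $(C(V),d)$ be the Drinfeld--Sokolov complex of $f$, with the sign chosen so that the constraint is
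$y=\chi(y)$ for $y\in\g_1$. It is the tensor product of $V$ with the charged ghosts attached to $\g_{>0}$ and the neutral fields attached to
$\g_{1/2}$. Let $H(V)$ be its cohomology in degree zero. We use the following known results.

\begin{enumerate}
\item[(i)] \cite[Sec.~4.5 and 4.6]{a}. The differential preserves the Li filtration, and $H^i(\gr C(V))=0$ for $i\ne0$.
The algebra $H(L_k)$ is a quotient of $H(V^k(\g))$, and $R_{H(L_k)}$ is the coordinate ring of $\Spec R_{L_k}\times_{\g^*}\Sc$.
As $\overline\OO_k\cap\Sc=\{\chi\}$, this ring is nonzero and finite-dimensional.

\item[(ii)] \cite[Theorems~2.1 and 4.1]{kw}. The subspace of height one in $H(V^k(\g))$ consists of currents $J^v$, $v\in\g^\natural$, where $J^v$ is
represented by $v$ plus a quadratic expression in the ghosts and neutral fields. They generate an affine vertex algebra with the invariant form
\begin{equation}\label{level}
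k\,(v|w)+\tr_{\g_1}(\ad v\,\ad w)+\tfrac12\tr_{\g_{1/2}}(\ad v\,\ad w).
\end{equation}

\item[(iii)] \cite[Lemma~2.1]{gg}. The action map $\exp(\g_{>0})\times\Sc\to\chi+\g_1^\perp$ is an isomorphism.
\end{enumerate}

If $a\in V$ is annihilated by $\g_{>0}[t]$, then $a\otimes\vac$ is a cocycle. Taking its class defines a homomorphism of
vertex algebras
\[
\cl:V^{\g_{>0}[t]}\to H(V).
\]
For $y\in\g_1$ the vector $y-\chi(y)$ is the differential of a ghost. Hence $\cl(P_i)=\vac$.
We also have a homomorphism
\[
\res:\gr C(V)\to\CC[\,\Spec\gr V\cap J\Sc\,]
\]
which sends the ghosts and neutral fields to zero and restricts functions to the scheme-theoretic intersection.
It annihilates the coboundaries, since the constraints $y=\chi(y)$, $y\in\g_{>0}$, hold on $\Sc$.

\begin{lem}\label{lem:sl}
The differential algebra generated by $\cl(F_1),\dots,\cl(F_\rho)$ in $H(L_k)$ is isomorphic to $D$, via $F_i\mapsto\cl(F_i)$.
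\end{lem}

\begin{proof}
By (ii) we have $\cl(F_i)=J^{v_i}$ for some $v_i\in\g^\natural$. Applying $\res$, we see that $v_i$ and $F_i$ have the same restriction to
$f+\g^\natural$. On this subspace the elements of $\g_1$ are equal to their values at $\chi$, and those of $\g_{1/2}$ vanish.
This gives $v_1=E_\alpha$ for $G_2$. For $B_\ell$ it gives $v_i=2X_{2i-1,-2i}$ if $i\leqslant m$, and $v_{m+1}=X_{\ell0}$.
These are root vectors of mutually commuting subalgebras $\sll_2\subset\g^\natural$.

The level of such a subalgebra is half the value of \eqref{level} on the pair $(h,h)$, where $h$ is its coroot. For $G_2$ we have $(h|h)=6$, and
$h$ has eigenvalues $\pm1,\pm3$ on $\g_{1/2}$, so the level is $3k+5$. For $B_\ell$ we have $\g_1=\Lambda^2\CC^{2m}$ and
$\g_{1/2}=\CC^{2m}\otimes\CC^{2\ell+1-4m}$. The levels are
\[
k+(2m-2)+\tfrac12(2\ell+1-4m)=j\quad\text{for }i\leqslant m,\qquad 2k+4m=2j+1\quad\text{for }i=m+1.
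\]
In every case the level is $e_i-1$.

We next check integrability, as in \cite{dm}. By (i) and the spanning theorem of \cite{gn}, \cite{l}, the space $H(L_k)$ is spanned by the vectors
$a^1_{(-n_1)}\dots a^s_{(-n_s)}\vac$ with $n_1>\dots>n_s\geqslant1$, where the $a^i$ belong to a fixed finite set of homogeneous vectors.
The $J^h_0$-eigenvalue of such a vector is $O(s)$, while its height is at least $s(s-1)/2$. The vector $(J^{v_i}_{-1})^n\vac$ has eigenvalue $2n$ and
height $n$, so it is zero for large $n$.

Thus each copy of $\sll_2$ generates a nonzero integrable vacuum module, which is the simple affine vertex algebra of level $e_i-1$.
The tensor product of these algebras is simple, and so it embeds into $H(L_k)$. The lemma now follows from the presentation of
the principal subspace for $\sll_2$ recalled in the Introduction.
\end{proof}

The next proposition says that no primitive vector is lost under reduction. Its proof combines a localization argument, in the
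spirit of \cite{ads}, with a slice argument of the kind used in \cite[Sec.~2 and 5]{ad}.

\begin{prop}\label{prop:detect}
If $a\in L_k$ is a nonzero homogeneous primitive vector, then $\cl(a)\ne0$.
\end{prop}

\begin{proof}
We first show that $P_{(-1)}$ is injective on $L_k$. Since $P$ has height zero, each operator $P_{(n)}$ with $n\geqslant0$ lowers the height by at least one.
The currents have height at most two, and all heights are nonnegative. By the commutator formula, $(\ad P_{(-1)})^3$ therefore annihilates
all modes of the currents. So the vectors annihilated by a power of $P_{(-1)}$ form an ideal of $L_k$. This ideal does not contain $\vac$,
because $P(\chi)\ne0$ and $\chi\in X_{L_k}$. Hence it is zero.

The vectors $P^na$ are thus nonzero and primitive. They have the same height and the same class as $a$.
Their Li degrees do not decrease with $n$ and are bounded by \eqref{height}. Replacing $a$ by $P^na$ for large $n$, we may assume that its symbol
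$\bar a\in\gr L_k$ is not annihilated by any power of $P$.

The scheme $\Spec\gr L_k\subset J\g^*$ is stable under the arc group $JB$, and $\bar a$ is a $JB$-semi-invariant function on it.
The subset $(\g_1^*)_P$ is the $B$-orbit of $\chi|_{\g_1}$. For $B_\ell$ this is the reduction of a skew-symmetric matrix with nonzero leading
Pfaffians to normal form by a triangular matrix. Together with (iii), this shows that the action map
\[
B\times\exp(\g_{>0})\times\Sc\to\g^*_P
\]
is smooth and surjective. The induced map of arc spaces is faithfully flat. The pullback of $\bar a$ is the product of a character with
$\res(\bar a)$. As $\bar a$ is nonzero on the open set $P\ne0$, we conclude that $\res(\bar a)\ne0$.

Suppose that $a\otimes\vac=db$, and let $p$ be the Li degree of $a$. If $b$ has Li degree less than $p$, then its symbol is a cocycle of
degree $-1$ in $\gr C(L_k)$. By (i) we can raise the Li degree of $b$ by subtracting a coboundary. After finitely many steps we get
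$b\in\Fc^pC(L_k)$. Then $\bar a$ is a coboundary in $\gr C(L_k)$, which contradicts $\res(\bar a)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorems B and C]
The vector $F_i^{e_i}$ is primitive, and its class is zero by Lemma~\ref{lem:sl}. By Proposition~\ref{prop:detect} it vanishes in $L_k$.
So we have a surjection $\widetilde W\to W_k$, whose kernel is graded and stable under $\bo[t]$.

Suppose that the kernel is nonzero. Take a nonzero vector $a$ in it of minimal conformal weight and, subject to this, of maximal
$\h$-weight. Then $a$ is primitive. Let $p$ be its Li degree and let $\bar a\in A$ be its symbol. By Lemma~\ref{lem:wt}, there is $n$ such that
$P^n\bar a$ is a homogeneous differential polynomial in the $P_i$ and $F_i$. Subtract the same polynomial, evaluated in $\widetilde W$, from $P^na$.
The difference is annihilated by $\n[t]$, has the same height as $a$, and lies in $\Fc^{p+1}\widetilde W$. Repeat the procedure with this vector.
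By \eqref{height} the process terminates, and for some $n$ we obtain
\[
P^na=g_p+g_{p+1}+\dots\qquad\text{in }\widetilde W.
\]
Here $g_s$ is a differential polynomial in the $P_i$ and $F_i$ with $s$ derivatives in each term, and $g_p$ represents $P^n\bar a\ne0$.

Let $g_s^\circ\in D$ be obtained from $g_s$ by setting all $P_i$ equal to the constant $1$. The element $P^n\bar a$ of the algebra
\eqref{invloc} is a semi-invariant of the arc group of the maximal torus. The weights of $P_1,\dots,P_m$ are linearly independent, so this group
acts transitively on the arcs of $(\CC^\times)^m$, with smooth orbit maps at each finite order. Hence $g_p^\circ\ne0$. Since $D$ is graded by
the number of derivatives, $\sum_sg_s^\circ\ne0$. By Lemma~\ref{lem:sl}, this sum is the class of the image of $P^na$ in $L_k$.
But that image is zero, a contradiction.

Thus $W_k=\widetilde W$. Theorem~B and the first formula of Theorem~C now follow from Lemma~\ref{lem:wt}. The second formula follows from the
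Andrews--Gordon identity \cite[Ch.~7]{an}, which expresses $G_{e,2}(q)$ as the product of $(1-q^n)^{-1}$ over
$n\not\equiv0,\pm1$ modulo $2e+1$.
\end{proof}

\section{Associated varieties}
\label{sec:av}

We now prove Theorem~A. Only the cases \eqref{table} have to be considered, and only the inclusion $X_{W_k}\subset Y_k$ needs proof.

In types $B$ and $G_2$, Theorem~B shows that $X_{W_k}$ is the zero set of $F_1,\dots,F_\rho$. By Proposition~\ref{prop:reg}, its open subset
$P\ne0$ is dense. By Lemma~\ref{lem:slice} and the independence of the weights of the $P_i$, this subset is a single $B$-orbit.
It contains $\pi(\chi)$, and so $X_{W_k}=Y_k$.

For types $C$ and $F_4$ we need two general lemmas. The first refines the observation of \cite{lm} that the existence of a relation persists
when the level is raised by an integer.

\begin{lem}\label{lem:shift}
If $k$ is admissible and $j$ is a positive integer, then $X_{W_{k+j}}\subset X_{W_k}$.
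\end{lem}

\begin{proof}
Let $a\in V(\n)$ be a vector of conformal weight $\Delta$ which vanishes in $L_k$. Consider the diagonal homomorphism
$\delta:V^{k+j}(\g)\to L_k\otimes L_j$. The vector $\delta(a)$ is a sum of terms $a'\otimes a''$ in which the $\h$-weight of $a''$ is a nonempty sum of positive roots.
Hence in every term of $\delta\big((a_{(-1)})^n\vac\big)$ the second factor has a weight $\mu$ which is a sum of at least $n$ positive roots.
Its conformal weight is at most $n\Delta$. On the other hand, a vector of weight $\mu$ in the integrable module $L_j$ has conformal weight
at least $(\mu|\mu)/2j$; see \cite[Proposition~11.4]{kac}. So $\delta\big((a_{(-1)})^n\vac\big)=0$ for large $n$.

The kernel of $\delta$ is a proper graded ideal, and therefore $(a_{(-1)})^n\vac=0$ in $L_{k+j}$. Thus the image of $a$ in $\Sr(\n)$ is nilpotent in $R_{W_{k+j}}$.
These images generate the defining ideal of $R_{W_k}$.
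\end{proof}

It therefore suffices to treat $C_n$ at level $-1/2$ and $F_4$ at level $-5/2$.

\begin{lem}\label{lem:lift}
Let $\phi\in\Sr^s(\n)$ be a vector of weight $\mu$ which vanishes in $R_{L_k}$. Suppose that whenever $\mu$ is written as a sum of fewer than $s$
weights of $\g$, all of them are positive roots. Then $\phi$ vanishes in $R_{W_k}$. The assumption on $\mu$ always holds for $s=2$.
\end{lem}

\begin{proof}
There is a vector in the kernel of $V^k(\g)\to L_k$, of conformal weight $s$ and $\h$-weight $\mu$, with image $\phi$ in $\Sr(\g)$.
Expand it in a Poincar\'e--Birkhoff--Witt basis. The monomials with $s$ factors are those of $\phi$. All other monomials have fewer factors, and so they
involve only positive root vectors. Hence the vector lies in $V(\n)$. If $s=2$, then $\mu$ is a sum of two positive roots, and it
cannot be zero or a negative root.
\end{proof}

\subsection{Type $C$}

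Let $w_1,\dots,w_{2n}$ be a basis of the vector representation of $\spa_{2n}$ with weights
$\ve_1,\dots,\ve_n,-\ve_n,\dots,-\ve_1$. Identify $\spa_{2n}$ with its symmetric square, with the basis $y_{ab}=y_{ba}$.
Then $\n$ is spanned by the $y_{ab}$ with $a+b\leqslant2n$, and $Y_k$ is the closure of the set of points of the form $y_{ab}=w_aw_b$.

The ideal of $Y_k$ is generated by the binomials
\begin{equation}\label{binom}
y_{ac}\,y_{bd}-y_{ad}\,y_{bc}\quad(b+d\leqslant2n),\qquad\qquad y_{ab}\,y_{cd}-y_{ad}\,y_{bc}\quad(c+d\leqslant2n),
\end{equation}
where $a\leqslant b\leqslant c\leqslant d$; cf.\ \cite{c}. Indeed, they replace two pairs of indices by nested pairs. A nontrivial replacement increases
the sum of the squares of the differences within the pairs. So every monomial is congruent to one whose pairs are all nested, and such a monomial is
determined by its multiset of indices.

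Call a set of indices {\em isotropic} if no two of them have sum $2n+1$. The $2\times2$ minors of the matrix $[y_{ab}]_{a,b\leqslant n}$ span an
irreducible $\mathfrak{gl}_n$-module. It contains $y_{11}y_{22}-y_{12}^2$, which is the symbol of a singular vector at level $-1/2$; see
\cite[Theorem~4.2]{am}. Using the Weyl group, we see that every minor with an isotropic set of indices vanishes in $R_{L_{-1/2}}$.
By Lemma~\ref{lem:lift} it vanishes in $R_{W_{-1/2}}$, provided its entries lie in $\n$.

This covers all binomials \eqref{binom} except the first one in the case $c+d=2n+1$. In that case $c\leqslant n$, and the sets $\{a,b,c\}$ and
$\{a,b,d\}$ are isotropic. Applying the relations for the first set and then those for the second, we get
\[
(y_{ac}\,y_{bd}-y_{ad}\,y_{bc})^2=y_{cc}\,\big(y_{aa}\,y_{bd}^2-2\,y_{ab}\,y_{ad}\,y_{bd}+y_{bb}\,y_{ad}^2\big)=0
\]
in $R_{W_{-1/2}}$. Hence $X_{W_{-1/2}}\subset Y_k$.

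\subsection{Type $F_4$}

The positive roots are $\ve_i$, $\ve_i\pm\ve_s$ $(i<s)$ and $\frac12(\ve_1\pm\ve_2\pm\ve_3\pm\ve_4)$. We now grade $\g$ by twice the coefficient of $\ve_1$.
Then $\g_0=\so_7\oplus\CC$, the spaces $\g_{\pm2}$ are copies of the vector representation $V$, and the spaces $\g_{\pm1}$ are copies of the spin representation $S$.
For a point of $\g^*\cong\g$, let $v\in V$, $\psi\in S$ and $\omega\in\Lambda^2V$ be its components in $\g_{-2}$, $\g_{-1}$ and $\so_7$.

\begin{lem}\label{lem:cov}
On the minimal orbit, $v$ is isotropic, the Clifford product $v\cdot\psi$ is zero, and $v\wedge\omega=\Lambda(\psi)$ for a nonzero
equivariant quadratic map $\Lambda:S\to\Lambda^3V$.
\end{lem}

\begin{proof}
The points $\exp(\ad(\varphi+w))\,v$, with $v\in\g_{-2}$ isotropic, $\varphi\in\g_1$ and $w\in\g_2$, are dense in the orbit. For such a point
$\psi=[\varphi,v]$ is a multiple of $v\cdot\varphi$, so that $v\cdot\psi=0$. The component $\omega$ is the sum of a multiple of $v\wedge w$ and
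the $\so_7$-component of $\frac12[\varphi,[\varphi,v]]$.

Write $V=\CC v\oplus V_5\oplus\CC v'$, with $v'$ isotropic and $V_5$ orthogonal to $v$ and $v'$. Then $S=\ker v\oplus\ker v'$. After changing $w$, we may assume that
$\varphi\in\ker v'$. Both $\ker v$ and $\ker v'$ are spin representations of $\so(V_5)$, whose symmetric square is $\Lambda^2V_5$.
Let $\Lambda$ be the equivariant map given by the summand $\Lambda^3V$ of $\Sr^2(S)$. By weight considerations, both $v\wedge\omega$ and $\Lambda(\psi)$ are multiples of
$v\wedge\psi^2$, where $\psi^2\in\Lambda^2V_5$. The second multiple is nonzero, since $\ker v$ contains extremal weight vectors. So is the first, since
$[\varphi,[\varphi,v]]$ is a root vector of $\so(V_5)$ for a suitable short root vector $\varphi$. Rescaling $\Lambda$ gives the claim.
\end{proof}

We write these equations in coordinates adapted to $\sll_3\subset\so_7$. Put
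\[
v=(a,b,c),\qquad\psi=(\psi_+,p,r,\psi_-),\qquad a,c,p,r\in\CC^3.
\]
The coordinates $a_i,b,c_i$ have the weights $\ve_1+\ve_{i+1}$, $\ve_1$, $\ve_1-\ve_{i+1}$. The coordinates $\psi_\pm$ have the weights
$\frac12\ve_1\pm\frac12(\ve_2+\ve_3+\ve_4)$. The weight of $p_i$ is that of $\psi_+$ minus $\ve_{i+1}$, and the weight of $r_i$ is that of $\psi_-$ plus $\ve_{i+1}$.
The quadratic form is $a\cdot c+b^2$, and the Clifford product is
\[
v\cdot\psi=\big(b\psi_++a\cdot p,\ \ \psi_+c-bp+a\times r,\ \ br-\psi_-a-c\times p,\ \ -b\psi_--c\cdot r\big).
\]
Number the coordinates of $V$ in the order $a_1,a_2,a_3,b,c_3,c_2,c_1$. The nine remaining coordinates on $\n^*$ are
\[
\xi=(\omega_{23},\omega_{31},\omega_{12}),\qquad\eta=(\omega_{14},\omega_{24},\omega_{34}),\qquad\omega_{15},\ \omega_{25},\ \omega_{16}.
\]
After rescaling $\omega$, Lemma~\ref{lem:cov} gives the following equations on $Y_k$:
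\begin{gather}
a\cdot c+b^2=0,\qquad v\cdot\psi=0,\qquad a\cdot\xi=\psi_+^2,\qquad a\times\eta+b\,\xi=-\psi_+p,\label{quad}\\
a_1\,\omega_{25}-a_2\,\omega_{15}+c_3\,\xi_3=\gamma\,p_3^2,\label{last}
\end{gather}
where $\gamma$ is a constant. The right hand sides are determined up to scalars by their weights. The scalar in the last equation of \eqref{quad} is found by
taking the dot product with $a$.

Equations \eqref{quad} imply that
\[
(\psi_+\psi_-+p\cdot r)\,a=0,\qquad(\xi\cdot\eta)\,b=-\psi_+\,p\cdot\eta,\qquad(\xi\cdot\eta)\,a=\psi_+(\psi_+\eta-\xi\times p).
\]
Multiply the relation $\psi_+c=bp-a\times r$ by $\xi\cdot\eta$ and substitute the last two formulas. We find that
\begin{equation}\label{extra}
\psi_+\psi_-+p\cdot r=0,\qquad(\xi\cdot\eta)\,c+(p\cdot\eta)\,p+(\psi_+\eta-\xi\times p)\times r=0
\end{equation}
on any irreducible set of solutions of \eqref{quad} on which neither $a$ nor $\psi_+$ vanishes identically. In particular, \eqref{extra} holds on $Y_k$.

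\begin{lem}\label{lem:flift}
Equations \eqref{quad}, \eqref{last} and \eqref{extra} hold in $R_{W_{-5/2}}$.
\end{lem}

\begin{proof}
By a theorem of Kostant, the ideal of the minimal orbit is generated by the complement to the Cartan square in $\Sr^2(\g)$; see \cite[Ch.~X]{ku}.
This complement is the sum of the Casimir element and the irreducible module with highest weight $2\ve_1$. The latter module vanishes in
$R_{L_{-5/2}}$, since its highest vector is the symbol of a singular vector \cite{pe}.

Our quadrics have nonzero weights, so they vanish in $R_{L_{-5/2}}$, and Lemma~\ref{lem:lift} applies.
The three cubics have the weights $\mu=\ve_1+\ve_i+\ve_s$ with $2\leqslant i<s\leqslant4$. These are not weights of $\g$. So the cubics lie in the ideal generated by the
same module, and they vanish in $R_{L_{-5/2}}$ as well. The only decompositions of $\mu$ into two roots are
\[
(\ve_1+\ve_i)+\ve_s,\qquad(\ve_1+\ve_s)+\ve_i,\qquad(\ve_i+\ve_s)+\ve_1,\qquad\tfrac12(\mu+\ve_l)+\tfrac12(\mu-\ve_l),
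\]
where $l$ is the remaining index. All these roots are positive, and Lemma~\ref{lem:lift} applies again.
\end{proof}

\begin{lem}\label{lem:firr}
The subset of $\n^*$ defined by \eqref{quad}, \eqref{last} and \eqref{extra} is irreducible of dimension $15$.
\end{lem}

\begin{proof}
Let $X'$ be the set defined by \eqref{quad} and \eqref{extra} in the space with the $21$ coordinates $v,\psi,\xi,\eta$. We first show that $X'$ is irreducible of dimension $13$.

Let $U$ be the set of solutions of \eqref{quad} with $a\ne0$. The vector $v$ varies in an irreducible set of dimension $6$, and $\psi$ varies in the four-dimensional space $\ker v$.
The equations for $(\xi,\eta)$ form a consistent linear system of rank $3$. So $U$ is irreducible of dimension $13$, and it satisfies \eqref{extra}.

Now consider $T=X'\cap\{a=0\}$. Here $b=\psi_+=0$, and the remaining equations are
\[
c\times p=0,\qquad c\cdot r=p\cdot r=0,\qquad(\xi\cdot\eta)\,c+(p\cdot\eta-\xi\cdot r)\,p=0.
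\]
The first three say that $c=\lambda u$, $p=\nu u$ and $u\cdot r=0$ for some $u\in\CC^3\setminus\{0\}$ and scalars $\lambda,\nu$. The last becomes
\[
\lambda\,(\xi\cdot\eta)+\nu\,(\nu\,u\cdot\eta-\xi\cdot r)=0.
\]
This defines an irreducible hypersurface in the space of parameters, because it is linear in $\lambda$ with coprime coefficients. Allowing for the rescaling of $u$, we
conclude that $T$ is irreducible of dimension at most $12$.

Fix $\xi,\eta$ with $\xi\cdot\eta=1$. For $\epsilon\ne0$ the point with $a=\epsilon^2\eta$, $\psi_+=\epsilon$ and all other coordinates of $v$ and $\psi$ equal to zero lies in $U$.
Hence $\overline U\cap\{\psi_+=0\}$ contains a point with $\xi\cdot\eta\ne0$. A component through this point has dimension $12$.
It does not meet $U$ in a dense subset, because $\xi\cdot\eta=0$ on $U\cap\{\psi_+=0\}$. So this component is contained in $T$, and therefore equals $T$. Thus $X'=\overline U$.

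The set in the lemma is the hypersurface \eqref{last} in $X'\times\AAb^3$, so all its components have dimension at least $15$.
Its open subset $(a_1,a_2)\ne(0,0)$ is irreducible of dimension $15$. The subset with $a_1=a_2=0$ and $a_3\ne0$ has dimension at most $4+4+3+3=14$.
On $T$, equation \eqref{last} reads $c_3\xi_3=\gamma p_3^2$. This does not hold identically, as one sees by taking $\psi=0$ and $\eta=0$.
So the subset with $a=0$ also has dimension at most $14$, and the lemma follows.
\end{proof}

We have $\dim Y_k=15$ by \cite{lm}. By Lemmas~\ref{lem:flift} and \ref{lem:firr}, the inclusion $Y_k\subset X_{W_{-5/2}}$ is therefore an equality.
This completes the proof of Theorem~A.

\end{document}
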